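\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}

\begin{document}

\title[Fixed points of centered maximal operators]{Fixed points of the centered Hardy--Littlewood maximal operator associated to a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$ and let $K\subset\R^d$ be a centrally symmetric convex body. We show that the centered maximal operator $M_K$ has nonzero fixed points in $L^p(\R^d)$ for all large $p$, and that it has them for every $p>d/(d-2)$ only when $K$ is an ellipsoid. The second statement, which we obtain in quantitative form, answers a question of Zbarsky.
\end{abstract}

\maketitle

\section{Introduction}

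Let $K\subset\R^d$ be a convex body, symmetric about the origin. The centered maximal function of a locally integrable $f$ with respect to $K$ is
\begin{equation*}
M_Kf(x)=\sup_{r>0}A_r|f|(x),\qquad\text{where}\quad A_rf(x)=\frac1{|K|}\int_Kf(x+ry)\,dy .
\end{equation*}
We always have $M_Kf\ge|f|$ a.e., and we call $f$ a fixed point if $M_Kf=f$ a.e.

For the Euclidean ball the fixed points are well understood. Korry \cite{Ko} proved that nonzero ones exist in $L^p(\R^d)$, $p<\infty$, exactly when $d\ge3$ and $p>d/(d-2)$. The basic example is $\min\{1,|x|^{2-d}\}$. Mart\'in and Soria \cite{MS} extended this result to rearrangement invariant spaces.

Fixed points are also the natural obstruction to the lower bound
\begin{equation}\label{lerner}
\|M_Kf\|_p\ge(1+\varepsilon)\|f\|_p\quad\text{for all }f\in L^p(\R^d),
\end{equation}
where $\varepsilon=\varepsilon(p,K)>0$. For the uncentered operator such a bound was considered by Lerner \cite{Le}, and Ivanisvili, Jaye and Nazarov \cite{IJN} established it in every dimension. The centered case was taken up by Ivanisvili and Zbarsky \cite{IZ}. Later, Zbarsky \cite{Zb} proved (\ref{lerner}) for every $K$ and every $1<p<\infty$ when $d\le2$. For $d\ge3$ he introduced the exponent
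\begin{equation*}
q_0(K)=\inf\{p\in(1,\infty): M_K\text{ has a nonzero fixed point in }L^p(\R^d)\},
\end{equation*}
with $\inf\emptyset=\infty$. He showed that $q_0(K)\ge d/(d-2)$, and that the inequality is strict if the fourth moments of $K$ satisfy a certain generic condition. He then asked \cite[Question 4]{Zb} whether $q_0(K)=d/(d-2)$ forces $K$ to be a ball, up to a linear change of variables.

These are lower bounds for $q_0(K)$. They do not decide whether $q_0(K)$ is finite for any body other than an ellipsoid, for instance for the cube in $\R^3$. In this paper we settle both problems. First we show that, once the bodies are put in isotropic position (see Definition \ref{def_iso}), a single function is fixed by all the operators $M_K$.

\begin{theorem}\label{theo_exist}
There is an absolute constant $\alpha>0$ with the following property. If $d\ge3$ and $K\subset\R^d$ is an isotropic symmetric convex body, then
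\begin{equation*}
f(x)=\min\{1,|x|^{-\alpha}\}\quad\text{satisfies}\quad M_Kf=f .
\end{equation*}
Hence $q_0(K)\le d/\alpha$ for every symmetric convex body $K\subset\R^d$.
\end{theorem}

Together with Zbarsky's theorem, this shows that for any given body, (\ref{lerner}) holds in the whole range $1<p<\infty$ if and only if $d\le2$.

For the ball, every nonnegative superharmonic function is a fixed point, by the mean value inequality. For other isotropic bodies superharmonicity is necessary, but it only controls the small radii. We deal with all the radii through the inequality
\begin{equation}\label{logineq}
\frac1{|K|}\int_K\log|x+ry|\,dy>\log|x|,\qquad x\ne0,\ r>0,
\end{equation}
which we prove for every isotropic symmetric convex body in dimension $d\ge3$ (Lemmas \ref{lem_high} and \ref{lem_three}). The three-dimensional case is the most delicate one, and it needs its own argument.

Our second result answers Zbarsky's question. We measure how far $K$ is from an ellipsoid by
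\begin{equation*}
D(K)=1-\max\{|\mathcal E|/|K|:\ \mathcal E\subset K\text{ an ellipsoid}\}.
\end{equation*}

\begin{theorem}\label{theo_rigid}
Let $d\ge3$. There is $c_d>0$ such that every symmetric convex body $K\subset\R^d$ satisfies
\begin{equation*}
q_0(K)\ge\frac d{d-2}+c_d\,D(K)^{(d+1)(2d+1)} .
\end{equation*}
In particular, $q_0(K)=d/(d-2)$ if and only if $K$ is an ellipsoid.
\end{theorem}

The proof follows the scheme of \cite{Zb}: a fixed point is superharmonic, and it gains a fixed factor over $|x|^{2-d}$ at each scale as soon as some average of $|x|^{2-d}$ exceeds its value at the center. In \cite{Zb} such an average is found by a fourth order Taylor expansion. We find it instead by combining Harnack's inequality with the test function that Kuran \cite{Ku} used to characterize balls by the mean value property. For the characterization of balls by their exterior potential see \cite{ASZ}, and for an earlier quantitative use of Kuran's function see \cite{CFLZ}. We make no attempt to optimize the exponents in either theorem.

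\section{Definitions and lemmas}

We write $B(r)$ for the Euclidean ball of radius $r$ centered at the origin, $e=(1,0,\dots,0)$, $u_\pm=\max\{\pm u,0\}$, and $H_d=\sum_{j=1}^d1/j$.

\begin{definition}\label{def_iso}
Let $X=(X_1,\dots,X_d)$ be a random vector uniformly distributed on the symmetric convex body $K$. We say that $K$ is \emph{isotropic} if $\E X_iX_j=\delta_{ij}$ for all $i,j$. We denote by $X'$ the vector formed by the first $\min\{d,6\}$ coordinates of $X$.
\end{definition}

\begin{remark}\label{rem_linear}
Every symmetric convex body has an isotropic linear image, and rotations preserve isotropy. If $T$ is linear and invertible, then $M_{TK}(f\circ T^{-1})=(M_Kf)\circ T^{-1}$. Thus $q_0(TK)=q_0(K)$, and clearly $D(TK)=D(K)$. From now on $K$ is isotropic and $d\ge3$.
\end{remark}

The first lemma collects standard facts about one-dimensional marginals.

\begin{lemma}\label{lem_marg}
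Let $\theta$ be a unit vector, $Z=X\cdot\theta$, and $R_d^2=(d+1)(d+2)/2$. Then:
\begin{enumerate}
\item $Z$ has the law of $a\xi$, where $\xi$ is uniform on $[-1,1]$ and $a>0$ is independent of $\xi$. In particular, $\E a^2=3$ and $\E a^4=5\,\E Z^4$.
\item $B(\sqrt3)\subset K\subset B(R_d)$.
\item We have
\begin{equation*}
\E Z^4\le\frac{6(d+1)(d+2)}{(d+3)(d+4)},\qquad \exp(\E\log Z^2)\ge R_d^2e^{-2H_d},
\end{equation*}
and $\E|Z|^{-1/2}\le\sqrt5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\max_{y\in K}y\cdot\theta$. By Brunn's theorem the density of $Z$ is even and nonincreasing on $[0,\infty)$. So it is a mixture of uniform densities on intervals $[-a,a]$ with $0<a\le b$. This is part 1. It also gives $b^2\ge\E a^2=3$ for every $\theta$, which is the first inclusion in part 2.

Berwald's inequality \cite{Be}, extended to negative exponents in \cite{GZ}, says the following: if $\phi\not\equiv0$ is concave and nonnegative on a convex body $L\subset\R^d$, then
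\begin{equation*}
N(p)=\left(\binom{d+p}{d}\frac1{|L|}\int_L\phi^p\right)^{1/p}
\end{equation*}
is nonincreasing on $(-1,\infty)$, with $N(0)$ defined by continuity. We take $L=K\cap\{y\cdot\theta\ge0\}$ and $\phi(y)=y\cdot\theta$. Then $N(2)=R_d$, $N(0)=\exp(H_d+\E\log|Z|)$, and $N(p)\to b$ as $p\to\infty$. Hence $b\le R_d$, which completes part 2. The first two bounds in part 3 are $N(4)\le N(2)$ and $N(0)\ge N(2)$. Finally, $N(-1/2)\ge N(2)$ gives
\begin{equation*}
\E|Z|^{-1/2}\le\frac{\sqrt\pi\,\Gamma(d+1)}{\Gamma(d+1/2)}\,R_d^{-1/2}\le\sqrt{\pi(d+1)}\,R_d^{-1/2}\le2^{1/4}\sqrt\pi<\sqrt5 .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem_onedim}
Let $\sigma>0$ and $s=\sigma^2$. Then
\begin{equation*}
-\E\log(1+\sigma X_1)^2\le s\,\min\left\{2.07,\ 1+\tfrac53\,s\,\E X_1^4\right\}.
\end{equation*}
\end{lemma}

\begin{proof}
For a number $a>0$ set
\begin{equation*}
h(a)=-\E\log(1+a\xi)^2=2-\frac{(a+1)\log(a+1)+(a-1)\log|a-1|}{a}.
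\end{equation*}
By part 1 of Lemma \ref{lem_marg}, it is enough to show that
\begin{equation}\label{hbounds}
h(a)\le0.69\,a^2\quad\text{and}\quad h(a)\le\tfrac13(a^2+a^4).
\end{equation}
If $a\le1$, then $h(a)=\sum_{k\ge1}a^{2k}/(k(2k+1))$. The first coefficient is $1/3$, and the sum of all of them is $2-2\log2<2/3$. So (\ref{hbounds}) holds in this case.

Let now $a=1+\delta>1$. By convexity, $(2+\delta)\log(2+\delta)\ge2\log2+(1+\log2)\delta$. Moreover, $-\delta\log\delta\le e^{-1-\beta}+\beta\delta$ for every real $\beta$. Therefore
\begin{equation*}
a\,h(a)\le\left(2-2\log2+e^{-1-\beta}\right)+(1-\log2+\beta)\,\delta .
\end{equation*}
With $\beta=1.7$ the right hand side is at most $0.69(1+3\delta)\le0.69\,a^3$. With $\beta=2$ it is at most $\frac23+\frac83\delta\le\frac13(a^3+a^5)$.
\end{proof}

The next two lemmas give (\ref{logineq}), with the margin that we shall need. In dimension at least four the coordinates can be decoupled.

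\begin{lemma}\label{lem_high}
There is an absolute constant $c_0>0$ such that, if $d\ge4$, then $\E\log|e+\sigma X'|$ is positive for all $\sigma>0$, and is at least $c_0\sigma^2$ for $0<\sigma\le5$.
\end{lemma}

\begin{proof}
Write $X'=(X_1,V)$, where $V\in\R^k$ and $k\in\{3,4,5\}$. Put $s=\sigma^2$. The function $(u,v)\mapsto\log(e^u+e^v)$ is convex, so Jensen's inequality gives
\begin{equation}\label{decouple}
\E\log|e+\sigma X'|^2\ge\log\left(e^{\E\log(1+\sigma X_1)^2}+s\,e^{\E\log|V|^2}\right).
\end{equation}
For $v\in\R^k\setminus\{0\}$, the mean of $\log|v\cdot\omega|$ over $\omega\in S^{k-1}$ equals $\log|v|-\nu_k$. The density of $|\omega_1|$ on $[0,1]$ is proportional to $(1-t^2)^{(k-3)/2}$, and hence
\begin{equation*}
\nu_3=1,\qquad\nu_4=\tfrac12+\log2,\qquad\nu_5=\tfrac43 .
\end{equation*}
We apply part 3 of Lemma \ref{lem_marg} to each $V\cdot\omega$ and average over $\omega$. This yields
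\begin{equation*}
e^{\E\log|V|^2}\ge\kappa_d:=R_d^2\,e^{2\nu_k-2H_d}.
\end{equation*}
We have $\kappa_4=15e^{-13/6}>1.71$ and $\kappa_5=84e^{-107/30}>2.37$. For $d\ge6$ we use $H_d<\gamma+\log(d+1)$, where $\gamma$ is Euler's constant, to get $\kappa_d>\frac12e^{8/3-2\gamma}>2.26$.

If $d\ge5$, then by Lemma \ref{lem_onedim} the right hand side of (\ref{decouple}) is at least
\begin{equation*}
\log\left(e^{-2.07s}+2.26\,s\right)\ge\log(1+0.19\,s),
\end{equation*}
and the lemma follows.

If $d=4$, then $\E X_1^4\le45/14$. So the right hand side of (\ref{decouple}) is at least
\begin{equation*}
F(s)=\log\left(e^{-s\,m(s)}+1.71\,s\right),\qquad m(s)=\min\left\{2.07,\ 1+\tfrac{75}{14}s\right\}.
\end{equation*}
Since $F$ is continuous, $F(0)=0$ and $F'(0)=0.71$, it suffices to prove that $F(s)>0$ for $s>0$. This is clear when $1.71s\ge1$. Otherwise it is equivalent to $m(s)<G(s)$, where
\begin{equation*}
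G(s)=-\frac{\log(1-1.71s)}{s}=\sum_{j\ge1}\frac{1.71^j}{j}\,s^{j-1}.
\end{equation*}
The function $G$ is increasing and $G(1/5)=-5\log0.658>2.09$. This settles the case $s\ge1/5$. For $s\le1/5$ we have $G'(s)\le1.71^2/0.658<75/14$, and so
\begin{equation*}
G(s)-1-\tfrac{75}{14}s\ge G(1/5)-\tfrac{29}{14}>0.\qedhere
\end{equation*}
\end{proof}

In dimension three this decoupling loses too much. We use instead that isotropy allows us to subtract any multiple of a harmonic quadratic polynomial from the integrand.

\begin{lemma}\label{lem_three}
The conclusion of Lemma \ref{lem_high} also holds for $d=3$.
\end{lemma}

\begin{proof}
Let $L=\sigma K$, $r=\sqrt3\,\sigma$, $R=\sqrt{10}\,\sigma$ and $r_0=\min\{r,1\}$. Thus $r^2=0.3R^2$, and $B(r_0)\subset L\subset B(R)$ by Lemma \ref{lem_marg}. Set
\begin{equation*}
\Phi(y)=\log\big(|y-e|\,|y+e|\big),\qquad Q(y)=y_2^2+y_3^2-2y_1^2 .
\end{equation*}
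By symmetry, $2\,\E\log|e+\sigma X|$ is the mean of $\Phi$ over $L$. Since $|L|\le|B(R)|$, it is enough to prove that
\begin{equation}\label{goal}
\int_L\Phi\ge c\,\min\{R,1\}^5
\end{equation}
for an absolute constant $c>0$.

For $\rho<1$, the mean of $\log|e+y|$ over the sphere $|y|=\rho$ is
\begin{equation*}
\frac14\int_{-1}^1\log(1+\rho^2+2\rho\mu)\,d\mu=\sum_{k\ge1}\frac{\rho^{2k}}{(2k-1)\,2k\,(2k+1)}\ge\frac{\rho^2}6 .
\end{equation*}
Hence $\int_{B(r_0)}\Phi\ge\frac{4\pi}{15}r_0^5$. The polynomial $Q$ has integral zero over $L$ and over $B(r_0)$. So, for any $\lambda\ge0$, the function $\Psi=\Phi-\lambda Q$ satisfies
\begin{equation}\label{split}
\int_L\Phi=\int_L\Psi\ge\frac{4\pi}{15}\,r_0^5-\int_{B(R)}\Psi_- .
\end{equation}

To estimate the last integral we use the variables $z=|y|^2$ and $t=y_2^2+y_3^2\in[0,z]$. In these variables
\begin{equation*}
\Psi(z,t)=\tfrac12\log\big((1-z)^2+4t\big)+2\lambda z-3\lambda t,
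\end{equation*}
and the volume element, counting both signs of $y_1$, is $\pi(z-t)^{-1/2}\,dz\,dt$. Note that $\Psi$ is concave in $t$. We always choose $\lambda$ so that
\begin{equation}\label{admissible}
\log(1+R^2)\ge\lambda R^2 .
\end{equation}
This guarantees that $\Psi(z,z)=\log(1+z)-\lambda z\ge0$ for $z\le R^2$.

\smallskip
\emph{Case 1: $r^2\le0.47$.} We take $\lambda=3/5$. Then (\ref{admissible}) holds, because $R^2\le47/30$ and $\log(77/30)>0.94$.

If $z\le0.3$, then $\Psi(z,0)=\log(1-z)+1.2z\ge0$, since this function is concave and $\log0.7>-0.36$. By concavity in $t$, we get $\Psi\ge0$ for $z\le\min\{0.3,R^2\}$.

Let now $0.3<z\le R^2$ and $t_1=1/30$. We claim that $\Psi(z,t_1)\ge0$, that is,
\begin{equation*}
\left((1-z)^2+\tfrac2{15}\right)e^{12z/5}\ge e^{3/25}=1.127\ldots
\end{equation*}
The derivative of the left hand side has the sign of $\frac{12}5(1-z)^2-2(1-z)+\frac8{25}$. So its minimum over $z\ge0$ is attained either at $z=0$, where the value is $1.133\ldots$, or at the critical point $z=0.784\ldots$, where the value is $1.18\ldots$. This proves the claim.

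By concavity, $\Psi(z,t)\ge0$ for $t_1\le t\le z$. Write $w_0=(1-z)^2$ and $w_1=w_0+4t_1$. For $t<t_1$ we have
\begin{equation*}
\Psi(z,t)\ge\Psi(z,t)-\Psi(z,t_1)\ge-\frac12\log\frac{w_1}{w_0+4t}.
\end{equation*}
Using $\log x\ge2(x-1)/(x+1)$ for $x\ge1$, we obtain
\begin{equation*}
\int_0^z\Psi_-(z,t)\,dt\le\frac18\left(w_1-w_0-w_0\log\frac{w_1}{w_0}\right)\le\frac{(w_1-w_0)^2}{8(w_1+w_0)}=\frac{t_1^2}{w_0+2t_1}.
\end{equation*}
For $z\ge0.3$ we have $z-t_1\ge8z/9$. We also have $z^2\big((1-z)^2+\frac1{15}\big)\ge0.042$, as one sees by considering separately $[0.3,0.7]$, $[0.7,0.8]$ and $[0.8,\infty)$. Consequently,
\begin{equation*}
\pi\int_0^z\frac{\Psi_-(z,t)}{\sqrt{z-t}}\,dt\le\frac{\pi}{900}\cdot\frac{z^{3/2}}{0.042\sqrt{8/9}}\le0.09\,z^{3/2}.
\end{equation*}
Integrating in $z$ gives $\int_{B(R)}\Psi_-\le0.036R^5$. On the other hand, $\frac{4\pi}{15}r^5=\frac{4\pi}{15}(0.3)^{5/2}R^5>0.041R^5$. So (\ref{goal}) follows from (\ref{split}).

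\smallskip
\emph{Case 2: $r^2>0.47$.} We take
\begin{equation*}
\lambda=\tfrac12\ \text{ if }r^2\le\tfrac34,\qquad\lambda=\tfrac13\ \text{ if }\tfrac34<r^2\le1,\qquad\lambda=0\ \text{ if }r^2>1 .
\end{equation*}
Then (\ref{admissible}) holds, because $\log(7/2)>5/4$ and $\log(13/3)>10/9$.

Let $u=e^{\Phi}$, so that $u^2=(1-z)^2+4t$. On a level set of $u$ with $u\le1$ we have $1-u\le z\le1+u$, and
\begin{equation*}
-Q=2z+\tfrac34(1-z)^2-\tfrac34u^2
\end{equation*}
is increasing in $z$. Evaluating at $z=1-u$ we get $-Q\ge2(1-u)$. Hence
\begin{equation}\label{level}
\Psi\ge\log u+2\lambda(1-u)\qquad\text{if }u\le1 .
\end{equation}

Next, $\Psi\ge0$ on $B(R)\cap\{u\ge1\}$. Indeed, for fixed $z$ this set is an interval $t_0\le t\le z$. At $t=t_0$, either $u=1$ and (\ref{level}) applies, or $t_0=0$, $z\ge2$ and $\Psi=\log(z-1)+2\lambda z\ge0$. At $t=z$ we use (\ref{admissible}), and in between we use concavity.

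In the variables $(z,u)$ the volume element is $\pi u\,((1+z)^2-u^2)^{-1/2}\,dz\,du$. For $u<1$ we have $1+z+u\ge2$, and therefore
\begin{equation*}
\int_{1-u}^{1+u}\frac{dz}{\sqrt{(1+z)^2-u^2}}\le\int_{1-u}^{1+u}\frac{dz}{\sqrt{2(1+z-u)}}=2-2\sqrt{1-u}.
\end{equation*}
The Taylor coefficients of $2-2\sqrt{1-u}$ are nonnegative and add up to $2$, so this function is at most $u+\frac14u^2+\frac34u^3$. Since $\lambda\le1/2$, the right hand side of (\ref{level}) is nonpositive. Thus
\begin{align*}
\frac1\pi\int_{B(R)}\Psi_-&\le\int_0^1\big(-\log u-2\lambda(1-u)\big)\left(u^2+\tfrac14u^3+\tfrac34u^4\right)du\\
&=\tfrac19+\tfrac1{64}+\tfrac3{100}-2\lambda\left(\tfrac1{12}+\tfrac1{80}+\tfrac1{40}\right)\le0.157-0.24\lambda .
\end{align*}
In our three ranges of $r$, this bound equals $0.037$, $0.077$ and $0.157$, while $\frac4{15}r_0^5$ exceeds $0.040$, $0.129$ and $0.266$, respectively. By (\ref{split}), $\int_L\Phi\ge0.003\pi$, which proves (\ref{goal}).
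\end{proof}

We turn to the lemmas needed for Theorem \ref{theo_rigid}. In the rest of this section, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\begin{definition}\label{def_excess}
Let $E(x)=|x|^{2-d}$ and $U=A_1E$. The \emph{excess} of $K$ is
\begin{equation*}
\epsilon=\epsilon(K)=\sup_{x\ne0}\big(U(x)-E(x)\big).
\end{equation*}
\end{definition}

\begin{remark}\label{rem_potential}
The function $U$ is the Newtonian potential of the uniform probability on $K$, so it is harmonic outside $K$ and vanishes at infinity. By part 2 of Lemma \ref{lem_marg}, this probability has density at most $C$ and is supported in $B(R_d)$. The usual estimates for potentials of bounded densities give
\begin{equation*}
U+|\nabla U|\le C,\qquad|\nabla U(x)-\nabla U(x')|\le C|x-x'|^{1/2}.
\end{equation*}
In particular, $0\le\epsilon\le C$.
\end{remark}

\begin{lemma}\label{lem_kuran}
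$D(K)\le C\epsilon^{1/(2d+1)}$.
\end{lemma}

\begin{proof}
The function $W=E-U+\epsilon$ is nonnegative and harmonic outside $K$. By Newton's theorem, $E$ and $U$ have the same mean over the sphere $|x|=2R_d$. So the mean of $W$ there is $\epsilon$, and Harnack's inequality gives $W\le C\epsilon$ on that sphere.

Let $B(\rho)$ be the largest centered ball contained in $K$. Choose $x_0\in\partial K$ with $|x_0|=\rho$, and put $n=x_0/\rho$. By convexity, the half-space $\{x\cdot n>\rho\}$ does not meet $K$. It contains the open ball of center $2R_dn$ and radius $2R_d-\rho$. Applying Harnack's inequality in this ball, and then the gradient estimate for nonnegative harmonic functions, we find that
\begin{equation*}
W(x_0+\eta n)\le C\epsilon\,\eta^{1-d},\qquad|\nabla W(x_0+\eta n)|\le C\epsilon\,\eta^{-d},\qquad0<\eta\le1 .
\end{equation*}
Since $\rho\ge\sqrt3$, Remark \ref{rem_potential} now implies
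\begin{equation*}
|(E-U)(x_0)|+|\nabla(E-U)(x_0)|\le C\left(\epsilon\,\eta^{-d}+\eta^{1/2}\right).
\end{equation*}
We take $\eta=\min\{1,\epsilon^{2/(2d+1)}\}$, or let $\eta\to0$ if $\epsilon=0$. This gives
\begin{equation}\label{boundary}
|(E-U)(x_0)|+|\nabla(E-U)(x_0)|\le C\epsilon^{1/(2d+1)}.
\end{equation}

Following Kuran \cite{Ku}, consider
\begin{equation*}
P(y)=\frac{\rho^2-|y|^2}{|x_0-y|^d}=-E(x_0-y)-\frac2{d-2}\,x_0\cdot\nabla E(x_0-y).
\end{equation*}
From the second expression and (\ref{boundary}),
\begin{equation*}
P(0)-\frac1{|K|}\int_KP=-(E-U)(x_0)-\frac2{d-2}\,x_0\cdot\nabla(E-U)(x_0)\le C\epsilon^{1/(2d+1)}.
\end{equation*}
On the other hand, $P$ is harmonic and integrable inside $B(\rho)$, it is negative outside $B(\rho)$, and $P(0)=\rho^{2-d}\ge c$. Hence
\begin{equation*}
P(0)-\frac1{|K|}\int_KP=\frac1{|K|}\int_{K\setminus B(\rho)}\big(P(0)-P\big)\ge c\,\frac{|K\setminus B(\rho)|}{|K|}\ge c\,D(K).\qedhere
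\end{equation*}
\end{proof}

The last lemma is a quantitative version of the iteration over scales in \cite[Section 3]{Zb}.

\begin{lemma}\label{lem_growth}
Let $g\ge0$ be smooth and not identically zero, and suppose that $A_rg\le g$ for all $r>0$. Then there is $c_g>0$ such that
\begin{equation*}
g(x)\ge c_g\,|x|^{2-d+\tau}\quad\text{for }|x|\ge1,\qquad\text{where }\tau=c\,\epsilon^{d+1}.
\end{equation*}
\end{lemma}

\begin{proof}
By isotropy, $A_rg=g+\frac{r^2}2\Delta g+o(r^2)$ as $r\to0$. So $g$ is superharmonic, and therefore positive. Set
\begin{equation*}
m(t)=t^{d-2}\min_{|x|=t}g(x),\qquad t>0 .
\end{equation*}
By the minimum principle, $g\ge m(t)E$ on $\{|x|\ge t\}$. In particular $m$ is nondecreasing, and the case $\epsilon=0$ follows.

Suppose that $\epsilon>0$. The function $U-E$ tends to $-\infty$ at the origin and to $0$ at infinity, and it is harmonic for $|x|>R_d$. So it attains the value $\epsilon$ at some point $x_1$ with $|x_1|\le R_d$. Also $|x_1|\ge c$, because $E(x_1)\le U(x_1)\le C$. Choose $\delta=c\sqrt\epsilon$ with $c$ so small that
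\begin{equation*}
\delta<|x_1|\qquad\text{and}\qquad\frac1{|K|}\int_{B(\delta)}E\le\frac\epsilon4 .
\end{equation*}
Since $g\ge m(\delta)E$ outside $B(\delta)$, and $g\ge0$ everywhere, we have
\begin{equation*}
g\ge A_1g\ge m(\delta)\left(U-\frac\epsilon4\right).
\end{equation*}

On the sphere $S=\{|x|=|x_1|\}$ the function $U-E$ is $C$-Lipschitz. Thus $U-E\ge\epsilon/2$ on a cap of $S$ of area at least $c\,\epsilon^{d-1}$. It follows that $v=g-m(\delta)E$ is at least $m(\delta)\epsilon/4$ on this cap. Outside $B(\delta)$ the function $v$ is nonnegative and superharmonic, so outside $S$ it dominates its exterior Poisson integral over $S$. For $|x|=2R_d$ the exterior Poisson kernel of $S$ is at least $c$. Hence $v(x)\ge c\,\epsilon^dm(\delta)$ for these $x$, and so
\begin{equation*}
m(2R_d)\ge(1+c\,\epsilon^d)\,m(\delta).
\end{equation*}

Every dilate of $g$ satisfies the hypotheses of the lemma. Therefore, with $\Lambda=2R_d/\delta\ge2$,
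\begin{equation*}
m(\Lambda t)\ge(1+c\,\epsilon^d)\,m(t)\qquad\text{for all }t>0 .
\end{equation*}
We iterate this inequality and use that $m$ is nondecreasing. For $t\ge1$ we get $m(t)\ge c_g\,t^{\tau'}$, with $\tau'=\log(1+c\,\epsilon^d)/\log\Lambda$. Since $\epsilon\le C$, we have $\log\Lambda\le C/\epsilon$, and thus $\tau'\ge c\,\epsilon^{d+1}$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{theo_exist}]
We first find an absolute constant $\alpha\in(0,1/4]$ such that
\begin{equation}\label{power}
\E|e+\sigma X|^{-\alpha}\le1\qquad\text{for all }\sigma>0 .
\end{equation}

Let $\sigma\ge5$. Among intervals of a given length, the mean of $|v|^{-1/2}$ is largest on the centered one. So, by parts 1 and 3 of Lemma \ref{lem_marg},
\begin{equation*}
\E|e+\sigma X|^{-1/2}\le\E|1+\sigma X_1|^{-1/2}\le\E|\sigma X_1|^{-1/2}\le1 .
\end{equation*}
By Jensen's inequality, (\ref{power}) holds for these $\sigma$ and any $0<\alpha\le1/4$.

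Let now $\sigma\le5$, and put $\ell=\log|e+\sigma X'|$. For $0<\alpha\le1/4$, Taylor's formula gives
\begin{equation}\label{taylor}
|e+\sigma X|^{-\alpha}\le e^{-\alpha\ell}\le1-\alpha\ell+\frac{\alpha^2}2\,\ell^2e^{\ell_-/4}.
\end{equation}
Define $\psi(v)=(\log|1+v|)^2\,|1+v|^{-1/4}$ if $0<|1+v|<1$, and $\psi(v)=0$ otherwise. Since $\ell_+\le\sigma|X'|$ and $\ell\ge\log|1+\sigma X_1|$, almost surely
\begin{equation*}
\ell^2e^{\ell_-/4}\le\sigma^2|X'|^2+\psi(\sigma X_1).
\end{equation*}
The function $\psi$ is integrable, and it is $O(v^2)$ near the origin. Hence its mean over $[-a,a]$ is at most an absolute constant times $a^2$, for every $a>0$. We also have $\E|X'|^2\le6$. By part 1 of Lemma \ref{lem_marg}, it follows that $\E\,\ell^2e^{\ell_-/4}\le C_0\sigma^2$ with $C_0$ absolute.

By Lemmas \ref{lem_high} and \ref{lem_three}, $\E\,\ell\ge c_0\sigma^2$ with $c_0>0$ absolute. Taking expectations in (\ref{taylor}), we obtain
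\begin{equation*}
\E|e+\sigma X|^{-\alpha}\le1-\alpha\sigma^2\left(c_0-\tfrac12\alpha C_0\right).
\end{equation*}
So (\ref{power}) holds with $\alpha=\min\{1/4,\,2c_0/C_0\}$.

Let $\varphi(x)=|x|^{-\alpha}$, and fix $x\ne0$ and $r>0$. We apply (\ref{power}) to a rotation of $K$, with $\sigma=r/|x|$. This gives $A_r\varphi(x)\le\varphi(x)$. Consequently $f=\min\{1,\varphi\}$ satisfies $A_rf\le f$ everywhere, for all $r>0$. As $f$ is continuous, $A_rf\to f$ when $r\to0$, and thus $M_Kf=f$. Finally, $f\in L^p(\R^d)$ for all $p>d/\alpha$. The bound for $q_0$ of an arbitrary symmetric convex body follows from Remark \ref{rem_linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_rigid}]
We may assume that $K$ is isotropic. Let $f\in L^p(\R^d)$ be a nonzero fixed point of $M_K$, with $p<\infty$. Then $f\ge0$, and $A_rf\le f$ a.e.\ for each $r>0$. Let $g$ be the convolution of $f$ with a standard mollifier. Then $g\in L^p(\R^d)$, and $g$ satisfies the hypotheses of Lemma \ref{lem_growth}. The lower bound given by that lemma forces $p\,(d-2-\tau)>d$. In particular $\tau<d-2$, and
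\begin{equation*}
p>\frac d{d-2-\tau}\ge\frac d{d-2}+\frac{d\,\tau}{(d-2)^2}.
\end{equation*}
By Lemma \ref{lem_kuran}, $\tau=c\,\epsilon^{d+1}\ge c'D(K)^{(d+1)(2d+1)}$, where $c'>0$ depends only on $d$. Taking the infimum over $p$ proves the inequality.

If $K$ is not an ellipsoid, then $D(K)>0$, and so $q_0(K)>d/(d-2)$. If $K$ is an ellipsoid, then $q_0(K)=d/(d-2)$ by Korry's theorem \cite{Ko} and Remark \ref{rem_linear}.
\end{proof}

\end{document}
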